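\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Universal prediction of stationary processes\\ observed in an arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real valued stationary process on $\Z$, or on any countable group, is observed at given sites $t_1,t_2,\ldots$. We determine exactly when $E(X_{t_n}\mid X_{t_1},\ldots,X_{t_{n-1}})$ can be estimated without knowledge of the distribution. Write $m\preceq n$ if the translation taking $t_m$ to $t_n$ takes the sites observed before $t_m$ to sites observed before $t_n$. The expected errors can be made to tend to zero for all processes if and only if this order is a well-quasi-order. Their Ces\`aro means can be made to tend to zero if and only if every set of positive upper density contains an infinite chain. One explicit scheme then works in every $L^p$, $1\le p<\infty$. We also give a sufficient condition for almost sure convergence, and show that along the primes not even binary processes can be predicted.
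\end{abstract}

\section{Introduction}

Suppose that the values of a stationary process are shown to us one at a time, and that each must be forecast before it appears. Cover \cite{Cover} asked whether the conditional expectation can be learned when the distribution is unknown. For consecutive observations the answer is well understood. No scheme makes the errors tend to zero almost surely (Bailey \cite{Bailey}, Ryabko \cite{Ry88}). They can, however, be made to tend to zero in the mean, and almost surely in the Ces\`aro sense. This follows from Ornstein's backward scheme \cite{Orn} and its extensions to real values (Algoet \cite{Alg}, Morvai, Yakowitz and Gy\"orfi \cite{MYG}; see also \cite{MYA}). Morvai and Weiss \cite{MW} found the right moment conditions for the almost sure Ces\`aro theorem, namely $L^p$ for $p>1$ and $L\log^+L$ for $p=1$.

These results use the stationarity of the sequence of observations. That property is lost when some values are missing, when the sampling times are irregular, or when a random field is read in some order. Merhav and Weissman \cite{MeW} and Cohen, Merhav and Weissman \cite{CMW} studied fields for which the statistician may choose the order, and in \cite{CMW} the best average loss is attained universally. Here the order is imposed, and we ask the following question. For which sequences of sites $t_1,t_2,\ldots$ is there a scheme $h_n$ such that the expected value of
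\[
\bigl|h_n(X_{t_1},\ldots,X_{t_{n-1}})-E(X_{t_n}\mid X_{t_1},\ldots,X_{t_{n-1}})\bigr|^p
\]
tends to zero, in the ordinary or in the Ces\`aro sense, for all real valued stationary processes in $L^p$?

Our main result answers both forms of the question, on every countable group. The answer depends only on how the successive pasts fit into one another. Its positive half uses no ergodic theorem and holds for arbitrary symmetry groups, so it covers exchangeable arrays as well. The criterion has some unexpected consequences. Ces\`aro prediction is possible along $\lfloor n\sqrt2\rfloor$ and along the integers with no digit 2 in base 3. It is impossible along the squarefree integers. It is possible along $2,4,6,\ldots$ and impossible along $1,2,4,6,\ldots$.

The scheme is given in Section 2, and the converse and the examples in Section 3. In Section 4 we recover the almost sure conclusion of \cite{MW}, with the same moments, for any sampling rule with $t_n=O(n)$, provided that the past carries finite information about the present. Section 5 shows that neither hypothesis can be dropped. The following table, whose first line is classical, records whether a universal Ces\`aro scheme exists.

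\begin{center}
\begin{tabular}{lccc}
sampling times & bounded, & bounded, & finite valued,\\
 & almost surely & in the mean & almost surely\\ \hline
all positive integers & yes & yes & yes\\
the integers $4^i(2j+1)$ & no & yes & yes\\
squarefree integers & no & no & yes\\
primes, or squares & no & no & no
\end{tabular}
\end{center}

We do not have an exact criterion for almost sure convergence, or for finite alphabets, and we do not treat the question on stopping times raised in \cite{MW}. Three auxiliary facts are proved in the Appendix.

\section{The main result}

Let $V$ be a countable set of sites and $\Gamma$ a group of permutations of $V$. A real valued field $X=(X_v)_{v\in V}$ is \emph{invariant} if $X\circ\gamma=(X_{\gamma v})_{v\in V}$ has the distribution of $X$ for each $\gamma\in\Gamma$. A \emph{schedule} is a sequence $t_1,t_2,\ldots$ of distinct sites. Put
\[
O_n=\{t_1,\ldots,t_{n-1}\},\qquad Y_n=X_{t_n},\qquad \xi_n=E(Y_n\mid Y_1^{n-1}).
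\]
A \emph{scheme} is a sequence of Borel functions $h_n=h_n(Y_1^{n-1})$. It may depend on the schedule but not on the distribution.

\begin{definition}
Write $m\preceq n$ if there is a $\gamma\in\Gamma$ with $\gamma t_m=t_n$ and $\gamma O_m\subseteq O_n$, and fix one such $\gamma=\gamma_{mn}$. This is a partial order, and $m\preceq n$ implies $m\le n$. A \emph{chain} is an infinite sequence $n_1\prec n_2\prec\cdots$.
\end{definition}

Divide $\R$ into intervals at the points $i2^{-k}$, $|i|\le k2^k$. Let $c_k$ be the number of these cells and $[x]_k$ the cell containing $x$. Given $n$, call $k\le n$ \emph{admissible} if there is an index $b\preceq n$ such that
\begin{itemize}
\item every $m\le k$ with $m\preceq n$ satisfies $m\preceq b$;
\item the set $M=\{m: b\preceq m\preceq n\}$ has at least $k^2c_k^{\,b}$ elements.
\end{itemize}
If no $k$ is admissible put $\hat h_n=0$. Otherwise take the largest admissible $k=k(n)$ and the least corresponding $b=b(n)$. The \emph{context} of $m\in M$ is
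\[
C_m=\bigl([X_{\gamma_{bm}t_i}]_k\bigr)_{i<b}.
\]
Let $l_1>l_2>\cdots$ be the elements of $M$ that are smaller than $m$ and have the same context as $m$. Define
\begin{equation}\label{scheme}
R_m(X)=\frac1k\sum_i\Bigl(1-\frac1k\Bigr)^{i-1}Y_{l_i},\qquad
\hat h_n=\frac1{|M|}\sum_{m\in M}R_m(X\circ\gamma_{mn}).
\end{equation}
The function $R_m$ reads only the sites in $O_m$, so $\hat h_n$ reads only those in $O_n$. Averaging the forecasts made from shorter pasts is a familiar device for consecutive observations (see \cite{MYA,HJW}). The order $\preceq$ says when it is available in general.

\begin{theorem}\label{chain}
Let $1\le p<\infty$ and let $X$ be invariant with $E|X_v|^p<\infty$ for all $v$. Then along every chain
\[
\lim_{j\to\infty}E|\hat h_{n_j}-\xi_{n_j}|^p=0 .
\]
\end{theorem}

\begin{proof}
Fix $k$. The sets $\{m\le k:m\preceq n_j\}$ increase with $j$, so they are constant from some $j=i$ on. With $n=n_j$ and $b=n_i$ the set $M$ contains $n_i,\ldots,n_j$. Hence $k$ is admissible for large $j$, and $k(n_j)\to\infty$. It follows that for each fixed $i$,
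\begin{equation}\label{base}
n_i\preceq b(n_j)\qquad\text{for all large }j.
\end{equation}

For a Borel function $\varphi$, define $R_m^\varphi$ and $\hat h_n^\varphi$ by putting $\varphi(Y_{l_i})$ in place of $Y_{l_i}$ in (\ref{scheme}), without changing the contexts. Let $\xi_n^\varphi=E(\varphi(Y_n)\mid Y_1^{n-1})$.

Suppose first that $|\varphi|\le1$. Let $\sigma(n)=E(\varphi(Y_n)-\xi^\varphi_n)^2$, and let $\sigma(n,k)$ be the same quantity when we condition only on $[Y_1]_k,\ldots,[Y_{n-1}]_k$. By invariance both are nonincreasing along $\preceq$. By martingale convergence $\sigma(n,k)\downarrow\sigma(n)$ as $k\to\infty$.

The pairs $(C_m,Y_m)$, $m\in M$, have a common distribution. So there is one function $g$, with $|g|\le1$, such that $E(\varphi(Y_m)-g(C_m))^2=\sigma(b,k)$ for all $m\in M$. Apply Proposition \ref{smooth} of the Appendix separately to each of the at most $c_k^{\,b}$ contexts. This gives
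\[
\sum_{m\in M}(\varphi(Y_m)-R^\varphi_m)^2\le\sum_{m\in M}(\varphi(Y_m)-g(C_m))^2+kc_k^{\,b}+\frac{4|M|}k .
\]
The pair $(Y_n,R^\varphi_m(X\circ\gamma_{mn}))$ has the distribution of $(Y_m,R_m^\varphi(X))$. By convexity, $E(\varphi(Y_n)-\hat h_n^\varphi)^2\le\sigma(b,k)+5/k$. Since $\hat h^\varphi_n$ is a function of $Y_1^{n-1}$, this says that
\[
E(\hat h_n^\varphi-\xi_n^\varphi)^2\le\sigma(b(n),k(n))-\sigma(n)+5/k(n).
\]
By (\ref{base}), the upper limit of the right side along the chain is at most $\sigma(n_i,k)-\lim_j\sigma(n_j)$, for every $i$ and $k$. Let $k\to\infty$ and then $i\to\infty$. We conclude that for bounded $\varphi$ the difference $\hat h^\varphi_{n_j}-\xi^\varphi_{n_j}$ tends to zero in $L^2$, and so in $L^p$.

Both $\hat h_n^\varphi$ and $\xi_n^\varphi$ are linear in $\varphi$. Proposition \ref{smooth} gives $\sum_M|R_m^\varphi|^p\le\sum_M|\varphi(Y_m)|^p$ for any $\varphi$. By invariance and convexity,
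\begin{equation}\label{contr}
\|\hat h_n^\varphi-\xi_n^\varphi\|_p\le2\|\varphi(Y_n)\|_p .
\end{equation}
Now write $x=x1_{\{|x|\le K\}}+x1_{\{|x|>K\}}$ and apply (\ref{contr}) to the second term. The $Y_{n_j}$ are identically distributed, so letting $K\to\infty$ finishes the proof.
\end{proof}

When $V$ is a countable group $G$ acting on itself by left multiplication, the invariant fields are the stationary ones. In this case Theorem \ref{chain} has a complete converse.

\begin{theorem}\label{main}
For a schedule in a countable group the following are equivalent.
\begin{itemize}
\item[(i)] Every infinite set of indices contains a chain.
\item[(ii)] Some scheme satisfies $E|h_n-\xi_n|\to0$ for all stationary ergodic fields with values in $[0,1]$.
\item[(iii)] $E|\hat h_n-\xi_n|^p\to0$ for all $1\le p<\infty$ and all stationary fields in $L^p$.
\end{itemize}
The following are also equivalent.
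\begin{itemize}
\item[(i$'$)] Every set of indices of positive upper density contains a chain.
\item[(ii$'$)] Some scheme satisfies $\frac1N\sum_{n\le N}E|h_n-\xi_n|\to0$ for all stationary ergodic fields with values in $[0,1]$.
\item[(iii$'$)] $\frac1N\sum_{n\le N}E|\hat h_n-\xi_n|^p\to0$ for all $1\le p<\infty$ and all stationary fields in $L^p$.
\end{itemize}
\end{theorem}

Condition (i) says that $\preceq$ is a well-quasi-order \cite{Kru}. By Theorem \ref{chain} the set $\{n:E|\hat h_n-\xi_n|^p>\varepsilon\}$ contains no chain, and by (\ref{contr}) the expected errors are bounded. Thus (i) implies (iii) and (i$'$) implies (iii$'$). Clearly (iii) implies (ii) and (iii$'$) implies (ii$'$). The two remaining implications are proved in the next section.

\section{Without chains there is no scheme}

Call a set $H$ of indices \emph{thin} if for each $m\in H$ there are only finitely many $n\in H$ with $m\preceq n$. In the next lemma ``large'' may mean either ``infinite'' or ``of positive upper density''.

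\begin{lemma}\label{thin}
A large set $D$ that contains no chain has a large thin subset.
\end{lemma}

\begin{proof}
There is a large $D'\subseteq D$ in which no element has a large set of successors. Otherwise we could choose $m_1\in D$ with a large set $D_1\subseteq D$ of strict successors, then $m_2\in D_1$ with a large set $D_2\subseteq D_1$ of strict successors, and so on, and obtain a chain.

Put $N_0=0$. Let $H_k$ consist of the $n\in D'\cap(N_{k-1},N_k]$ that lie above no element of $H_1\cup\cdots\cup H_{k-1}$. The part of $D'$ excluded by this last requirement is not large. So $N_k$ can be chosen to make $H_k$ nonempty or, in the second case, to make $|H_k|/N_k$ at least half the upper density of $D'$. The union of the $H_k$ is large and thin.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that (i) or (i$'$) fails, and take a large thin set $H\subseteq\{3,4,\ldots\}$. Put $A_m=t_m^{-1}O_m$, so that $m\preceq n$ if and only if $A_m\subseteq A_n$. We shall arrange that a past containing the shape $A_m$ reveals the next value in a cipher attached to $m$. By thinness, at the times in $H$ there will be too few examples to break the cipher. The tool is the additive secret sharing of Ito, Saito and Nishizeki \cite{ISN}.

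I. \emph{The construction.} For $m\in H$ choose $r_m$ such that
\begin{equation}\label{key}
2^{r_m}\ge2^mn\qquad\text{for all }n\in H\text{ with }m\preceq n.
\end{equation}
The field depends on a parameter $F=(F_m)_{m\in H}$, where $F_m:\{0,1\}^{r_m}\to\{0,1\}$. For $g\in G$ and $m\in H$ take fair bits $B_g,B'_g$ and a key $K_{g,m}$ uniform in $\{0,1\}^{r_m}$, all independent. Form the \emph{message}
\[
Z_{g,m}=\bigl(K_{g,m},\,B_g\oplus F_m(K_{g,m})\bigr),
\]
where $\oplus$ is addition mod 2. Split each message, independently, into \emph{shares} $W_{g,m,a}\in\{0,1\}^{r_m+1}$, $a\in A_m$, which are uniform subject to $\bigoplus_aW_{g,m,a}=Z_{g,m}$. Any proper subfamily of these shares is uniform and independent of the message. Store $W_{g,m,a}$ at the site $ga$. That is, let $X_v\in[0,1]$ have the binary digits $B_v,B'_v$, followed by the strings $W_{va^{-1},m,a}$ in a fixed order of the pairs $(m,a)$.

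For each $F$ this field is an equivariant function of an i.i.d.\ field, so it is stationary and ergodic. Each message has at least two shares, and a site holds at most one of them. Hence $X_v$ is uniform on $[0,1]$ and almost surely determines its digits.

II. \emph{When $F$ is known.} Let $n\in H$. The shares of $Z_{t_n,n}$ are stored in $t_nA_n=O_n$, so $Y_1^{n-1}$ determines $B_{t_n}$. Since $B'_{t_n}$ is independent of $Y_1^{n-1}$,
\[
\tfrac18\le\xi_n-\tfrac12B_{t_n}\le\tfrac38 .
\]
Say that a scheme \emph{errs} at time $n$ if $1_{\{h_n>1/2\}}\ne B_{t_n}$. When it errs, $|h_n-\xi_n|\ge1/8$.

III. \emph{When $F$ is unknown.} Let the values of all the $F_m$ be independent fair bits, and fix $n\in H$. Call $Z_{g,m}$ \emph{complete} if $gA_m\subseteq O_n$. For each $m$ at most $n$ messages are complete, and $Z_{t_n,m}$ is complete exactly when $m\preceq n$. Given $F$, the keys and the bits $B_g$, the distribution of $Y_1^{n-1}$ depends only on the complete messages and on $(B_v)_{v\in O_n}$.

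Consider the event that, for each $m\in H$ with $m\preceq n$, the key $K_{t_n,m}$ differs from the keys of the other complete messages $Z_{g,m}$. By (\ref{key}) its probability is at least $1-\sum_{m\ge3}2^{-m}=3/4$. On this event, change $B_{t_n}$ together with all the values $F_m(K_{t_n,m})$, $m\preceq n$. This is a measure preserving involution. It alters no complete message and no $B_v$ with $v\in O_n$. Therefore any scheme errs at time $n$ with probability at least $3/8$.

Let $e_n(F)$ be the probability of erring for a fixed $F$. We have shown that $\int e_n(F)\,dF\ge3/8$ for $n\in H$. If $H$ is infinite, Fatou's lemma gives an $F$ with $\limsup_{n\in H}e_n(F)>0$. If $H$ has positive upper density, it gives an $F$ with $\limsup_N\frac1N\sum_{n\in H,\,n\le N}e_n(F)>0$. By step II, (ii) or (ii$'$), respectively, fails.
\end{proof}

\begin{remark}
A finite set of sites holds all the shares of only finitely many messages. The fields above therefore have bounded densities in every dimension, besides being factors of i.i.d.\ fields. Restricting (ii) or (ii$'$) to such fields does not change the criterion.
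\end{remark}

In the examples we also write $t_m\preceq t_n$ for $m\preceq n$. Sets of integers are read in increasing order.

\begin{example}
Read $\N^d\subset\Z^d$ by increasing sum of the coordinates, breaking ties lexicographically. If $t_m\le t_n$ in each coordinate then $m\preceq n$. So (i) holds by Dickson's lemma, which says that every infinite subset of $\N^d$ contains a sequence that is nondecreasing in each coordinate and has distinct terms.

Similarly, let $V$ be the set of pairs $\{i<j\}$, ordered by $j$ and then by $i$, and let $\Gamma$ be induced by the permutations of $\N$. Then $\{i,j\}\preceq\{i',j'\}$ whenever $i\le i'$ and $j-i\le j'-i'$. By Theorem \ref{chain}, $E|\hat h_n-\xi_n|^p\to0$ for every exchangeable array in $L^p$.
\end{example}

\begin{example}
If $\Z^2$ is read by increasing Euclidean norm, (i) fails. Put $v_j=(1,-j-1)$ and $u_j=|v_j|^2(j,1)$. Then $|u_j+v_j|<|u_j|$, while $|u_k+v_j|>|u_k|$ for $k>j$. So the $u_j$ are pairwise incomparable.
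\end{example}

\begin{example}
The schedule $2,4,6,\ldots$ is a chain. For $1,2,4,6,\ldots$ even (i$'$) fails, because no positive translation keeps both 1 and 2 in the schedule.
\end{example}

\begin{example}
For the squarefree integers (i$'$) fails. Let $L$ be large and let $\ell\le L^{1/5}$ be prime. Each nonzero class mod $\ell^2$ contains at least $L/\ell^2-1$ positive integers up to $L$. At most $L/(2\ell^2)+\sqrt L$ of these are divisible by the square of a prime, so one of them is squarefree. Hence $L\le s\preceq s'$ implies that $s'-s$ is divisible by $q(L)=\prod_{\ell\le L^{1/5}}\ell^2$.

Since $q(L)/L\to\infty$, we can choose rapidly increasing $L_k$ with $\sum_k(L_k+1)/q(L_k)<1/10$. Keep the squarefree integers in $[L_k,2L_k]$ that lie above no element of the earlier intervals. They form a thin set, and it has positive upper density because $6/\pi^2>1/10$.
\end{example}

\begin{example}\label{rep}
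Condition (i$'$) holds for schedules in $\Z$ that repeat their initial segments often. Suppose that there is a $c>0$, and for each $N$ a set $T_N$ of nonnegative integers, with these properties: its gaps are at least $N$, its lower density is at least $c/N$, and for each $d\in T_N$ the difference $t_{n+d}-t_n$ is constant for $1\le n\le N$.

If (i$'$) failed, Lemma \ref{thin} would give $\delta>0$ and sets $H_j\subseteq(N_{j-1},N_j]$ with $|H_j|\ge\delta N_j$, such that elements of different $H_j$ are incomparable. The sets $T_{N_j}+H_j$ have lower density at least $c\delta$, so two of them meet. Say $d+a=d'+b$, where $a\in H_i$, $b\in H_j$, $d\in T_{N_i}$, $d'\in T_{N_j}$ and $i<j$. Then $(t_{b-a+1},\ldots,t_b)$ and $(t_1,\ldots,t_a)$ are both translates of $(t_{d+1},\ldots,t_{d+a})$. So $a\preceq b$, a contradiction.

This applies to the nonnegative integers with no digit 2 in base 3: take for $T_N$ the multiples of the least power of 2 that is at least $N$. It applies to
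\[
S=\{4^i(2j+1):i,j\ge0\},
\]
since $S\cap(0,4^k)$ is repeated after every multiple of $4^k$.

It also applies to $t_n=\lfloor n\beta\rfloor$ with $\beta>1$ irrational. The points $-\beta,\ldots,-N\beta$ cut the circle $\R/\Z$ into arcs, and $t_{n+d}-t_n$ is constant for $n\le N$ when $d\beta$ lies in the arc containing 0. By the three distance theorem \cite{Sos}, each gap of $\{0,-\beta,\ldots,-N\beta\}$ equals one of the two gaps next to 0 or their sum. The arc is therefore hit by any $N+1$ consecutive nonnegative multiples of $\beta$, and we may take $c=1/2$.
\end{example}

\section{Almost sure convergence}

We now return to $\Z$ and let the sites depend on the data. A \emph{sampling rule} chooses distinct nonnegative integers $t_n=t_n(Y_1^{n-1})$, not necessarily increasing. The scheme sees $t_1^n$ and $Y_1^{n-1}$, but it need not know the rule.

We shall assume that the mutual information $I=I(X_0;X_{-\infty}^{-1})$ is finite. This holds if $X_0$ is discrete with finite entropy. It also holds for Gaussian processes with a positive prediction error, and for any integrable signal observed in independent Gaussian white noise.

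\begin{theorem}\label{as}
There is a single scheme with the following property. Let $X$ be stationary and ergodic with $I<\infty$, and let the sampling rule always satisfy $t_n<Cn$ for some integer $C$. If $1<p<\infty$ and $E|X_0|^p<\infty$, or if $p=1$ and $E|X_0|\log^+|X_0|<\infty$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|h_n-\xi_n|^p=0\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
I. \emph{A countable family of forecasts.} Fix a Lipschitz function $f:\R\to[0,1]$ that is constant near $+\infty$ and near $-\infty$. Put $m_n=E(f(Y_n)\mid Y_1^{n-1})$. As in Ryabko \cite{Ry09} and D\k{e}bowski \cite{Deb}, we compare the process with quantized Markov models.

Consider the pairs $(k,Q)$, where $Q$ is a Markov law of finite order for $([X_t]_k)_{t\ge0}$, with positive rational initial and transition probabilities. Each pair gives a forecast $e_n$. It is the conditional expectation under $Q$ of the infimum of $f$ on the cell $[X_{t_n}]_k$, given the cells observed so far, with the sites treated as constants. We claim that for each $\varepsilon>0$ some pair satisfies
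\begin{equation}\label{expert}
\limsup_N\frac1N\sum_{n\le N}|e_n-m_n|\le(C+2)\varepsilon\qquad\text{a.s.}
\end{equation}

Let $\mu$ be the law of $X_0$. Since $I<\infty$, the vector $X_0^{N-1}$ has a density $p_N$ with respect to $\mu^N$. Barron's ergodic theorem for densities \cite{Bar} states in this case that $N^{-1}\log p_N(X_0^{N-1})\to I$ almost surely. Put
\[
L_N=p_N(X_0^{N-1})\,\frac{\prod_{t<N}\mu([X_t]_k)}{Q([X_0]_k,\ldots,[X_{N-1}]_k)} .
\]
If $Q$ has order $l$, the ergodic theorem gives
\[
\frac1N\log L_N\to I-E\log\frac{Q([X_0]_k\mid[X_{-l}]_k,\ldots,[X_{-1}]_k)}{\mu([X_0]_k)} .
\]
By the choice of $Q$ the expectation can be brought arbitrarily close to $I([X_0]_k;[X_{-l}]_k,\ldots,[X_{-1}]_k)$, and this increases to $I$ with $k$ and $l$. Choose $(k,Q)$ so that the limit is less than $\varepsilon^2$ and $f$ varies by at most $\varepsilon$ on each cell.

Let $\tilde Q$ be the law that draws the cells from $Q$ and then draws each value independently from $\mu$ conditioned on its cell (a fixed point of the cell, if the cell is null). For a nonnegative function $Z$ of $X_0^{N-1}$ we have $E(Z/L_N)\le E_{\tilde Q}Z$. Let $\tilde m_n=E_{\tilde Q}(f(Y_n)\mid Y_1^{n-1})$. The event $\{t_1^n=s_1^n\}$ is determined by $X_{s_1},\ldots,X_{s_{n-1}}$. So the sites may indeed be treated as constants, and $|\tilde m_n-e_n|\le\varepsilon$.

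Regard $m_n$ and $\tilde m_n$ as Borel functions of $Y_1^{n-1}$, and put
\[
Z_N=\exp\Bigl\{\varepsilon\sum_{n\le N}\operatorname{sign}(m_n-\tilde m_n)\,(f(Y_n)-\tilde m_n)-N\varepsilon^2/8\Bigr\}.
\]
This is a function of $X_0^{CN-1}$, and $E_{\tilde Q}Z_N\le1$ by Hoeffding's lemma. Hence $E(Z_N/L_{CN})\le1$, and by the Borel--Cantelli lemma $Z_N\le N^2L_{CN}$ eventually. Take logarithms. By the strong law for bounded martingale differences, $f(Y_n)$ may be replaced by $m_n$ at a cost of $o(N)$. This proves (\ref{expert}).

II. \emph{Combining the forecasts.} Give the pairs positive weights $w$ with sum one. Let $q_n$ be the average of their forecasts with weights proportional to $w\exp\{-\frac12\sum_{i<n}(e_i-f(Y_i))^2\}$. For every pair,
\[
\sum_{n\le N}(q_n-f(Y_n))^2\le\sum_{n\le N}(e_n-f(Y_n))^2+2\log(1/w)
\]
(see \cite[Chapter 3]{CBL}). By the martingale strong law, $f(Y_n)$ may be replaced by $m_n$ on both sides at a cost of $o(N)$. Together with (\ref{expert}) this gives
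\begin{equation}\label{bounded}
\sum_{n\le N}|q_n-m_n|=o(N)\qquad\text{a.s.}
\end{equation}

We next make sure that the forecasts never add up to more than what has been observed. Put
\[
u_n=\min\Bigl\{q_n,\ \sum_{i<n}(f(Y_i)-u_i)\Bigr\}.
\]
By induction $0\le u_n\le q_n$ and
\begin{equation}\label{budget}
\sum_{n\le N}u_n\le\sum_{n<N}f(Y_n).
\end{equation}
Let $l\le N$ be the last index with $u_l<q_l$, if there is one. Then $\sum_{n\le N}(q_n-u_n)=\sum_{n\le l}q_n-\sum_{n<l}f(Y_n)$, and this is $o(N)$ by (\ref{bounded}) and the strong law. So (\ref{bounded}) holds with $u_n$ in place of $q_n$.

III. \emph{Unbounded values.} Write
\[
x^+=\sum_{j\ge0}2^jf_j(x),\qquad f_j(x)=\min\{1,2^{-j}(x+1-2^j)^+\}.
\]
Let $u_n^j$ be the forecast of step II for $f_j$, and put $h_n^+=\sum_j2^ju_n^j$. By (\ref{budget}) only finitely many terms are nonzero. For any $J$, the difference $h_n^+-E(Y_n^+\mid Y_1^{n-1})$ equals
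\begin{equation}\label{three}
\sum_{j<J}2^j(u^j_n-m^j_n)+\sum_{j\ge J}2^ju_n^j-E\bigl((Y_n+1-2^J)^+\mid Y_1^{n-1}\bigr).
\end{equation}
The Ces\`aro means of the $p$th power of the modulus of the first term tend to zero.

Denote the second term by $s$. The indices with $2^j\le s/4$ contribute at most $s/2$ to it, so $s^p\le2\cdot4^{p-1}\sum_{j\ge J}2^{jp}u_n^j$. Also $\sum_{j\ge J}2^{jp}f_j(x)\le2|x+1|^p1_{\{x+1>2^J\}}$. By (\ref{budget}), the bound $t_n<Cn$ and the ergodic theorem, the upper limit of the Ces\`aro means of $s^p$ is at most
\[
4^pC\,E\bigl(|X_0+1|^p1_{\{X_0+1>2^J\}}\bigr).
\]
Proposition \ref{moment} gives the same bound for the third term of (\ref{three}). Let $J\to\infty$. Construct $h_n^-$ in the same way from $x^-$, and put $h_n=h_n^+-h_n^-$.
\end{proof}

\section{Neither hypothesis can be dropped}

The squarefree integers already show that Theorem \ref{as} fails without the assumption $I<\infty$. The next result shows that the chain condition cannot replace that assumption. The set $S=\{4^i(2j+1)\}$ has density $2/3$, and it satisfies (i$'$) by Example \ref{rep}.

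\begin{theorem}\label{toep}
For every scheme along $S$ there is a stationary ergodic process with values in $[0,1]$ such that $\limsup_N\frac1N\sum_{n\le N}|h_n-\xi_n|>0$ with positive probability.
\end{theorem}

\begin{proof}
We use sites in place of indices. First note that
\begin{equation}\label{div}
4^k\le a\preceq s\quad\text{implies}\quad 4^k\mid s-a .
\end{equation}
Indeed, suppose that $d=s-a$ is an odd multiple of $2^i$ with $i<2k$. If $i$ is odd, translation by $d$ takes $2^{i+1}$ out of $S$. If $i$ is even, it takes $2^i$ or $3\cdot2^i$ out of $S$.

Put $m_k=4^{k^2}$ and $\ell_k=4^km_k$, and let $u$ be a uniform 2-adic integer. For $x\in\Z$ let $\epsilon_k(x)=1$ if $(x+u)\bmod2\ell_k<\ell_k$, and $\epsilon_k(x)=-1$ otherwise. For fixed $x$ these are independent fair signs. With $\rho$ as in Proposition \ref{walk}, choose finite intervals of positive integers $I_1<I_2<\cdots$ such that
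\begin{equation}\label{stages}
\sum_j\Bigl(\rho(|I_j|)+\sum_{k\in I_j}2\cdot4^{-k}\Bigr)<\frac14 .
\end{equation}
For $k\in I_j$ let $w_x(k)=\sum_{i\in I_j,\,i<k}\epsilon_i(x)$, and let $\kappa_j(x)$ be the first point of $I_j$ at which $w_x$ is largest.

Say that $a\in S$ belongs to \emph{stage} $j$ if $m_k\le a<2m_k$ for some $k\in I_j$. For such an $a$ and for $g\in\Z$, call $(g,a)$ \emph{active} if $\kappa_j(g-a)=k$. Repeat the construction of Section 3, with $H$ the union of the stages and with two changes. In stage $j$ take $2^{r_a}\ge2^{a+1}m_{\max I_j}$. Replace the message $Z_{g,a}$ by $(1,Z_{g,a})$ if $(g,a)$ is active, and by a string of zeros if it is not. For each $F$ the process is a factor of the product of the adding machine and an i.i.d.\ process, so it is ergodic.

Call a site $s$ of stage $j$ \emph{good} if $(s,s)$ is active and no $(s,a)$ with $a\preceq s$ from an earlier stage is active. This property depends only on $u$. Given $u$, steps II and III of Section 3 apply at each good site, with only the active messages taken into account. Thus, with $F$ random, the scheme errs there with probability at least $3/8$, and then its error is at least $1/8$.

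We count the good sites. Suppose that $(s,a)$ is active in stage $j$, with $a\preceq s$ and $m_k\le a<2m_k$, and put $x=s-a$. By (\ref{div}), $\epsilon_i(x)=\epsilon_i(0)$ for $i<k$. Also $\epsilon_i(x)=\epsilon_i(s)$ for $i\ge k$, unless $(s+u)\bmod\ell_k<2m_k$. So for some $k\in I_j$ either this last inequality holds or
\[
w_0(k)=\max_{i\in I_j,\,i\le k}w_0(i)\quad\text{and}\quad w_s(k)=\max_{i\in I_j,\,i\ge k}w_s(i).
\]
Call this event $E_j(s)$. It is defined for all $s\in\Z$ and depends only on $s$ and $u$ mod $2\ell_{\max I_j}$. If $s$ is uniform over a period, then $w_0$ and $w_s$ are independent simple random walks. So the mean of $P(E_j(s))$ over a period is at most the $j$th term of (\ref{stages}).

Now condition on $\kappa_j(0)=k$, which is independent of the events $E_i(s)$ with $i<j$. All the pairs $(s,s)$ with $s\in S\cap[m_k,2m_k)$ are then active, and there are at least $m_k/2$ of them. The interval is a union of periods of the earlier stages. By (\ref{stages}), the expected number of good sites in it is at least $m_k/4$. Hence, among the sites of $S$ below $2m_{\kappa_j(0)}$, the expected proportion of good sites at which the scheme errs is at least $3/64$. This holds for every $j$. Fatou's lemma and Fubini's theorem give the required $F$.
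\end{proof}

The bound $t_n=O(n)$ cannot be weakened either, even for two symbols. The next theorem applies whenever $t_n-t_{n-1}\to\infty$, however slowly. It also applies to the primes, since by Brun's sieve only $O_L(x/\log^2x)$ primes up to $x$ lie within $L$ of another prime.

\begin{theorem}\label{sparse}
Let $0\le t_1<t_2<\cdots$ and $\delta>0$. Suppose that for every $L$ the set $\{n:t_n-t_{n-1}>L\}$ has upper density greater than $\delta$. Then for every scheme there is a stationary ergodic process with values $\pm1$ such that
\[
\limsup_N\frac1N\sum_{n\le N}E|h_n-\xi_n|\ge\delta .
\]
\end{theorem}

\begin{proof}
We may assume that $|h_n|\le1$. Starting with $N_0=1$, choose $L_k\ge2^k(1+t_{N_{k-1}})$ and then $N_k\ge2N_{k-1}$ such that
\[
D_k=\{n\le N_k:t_n-t_{n-1}>L_k\}
\]
has more than $\delta N_k$ elements. Put $M_k=4N_k^2$. If $d>L_k$ and $\alpha$ is uniform on $[1/L_k,2/L_k]$, then $\operatorname{dist}(\alpha d,M_k\Z)<1$ with probability at most $6/M_k$. There are at most $N_k^2/2$ pairs $i<n\le N_k$, so some $\alpha_k$ in this interval satisfies
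\begin{equation}\label{sep}
\operatorname{dist}(\alpha_k(t_n-t_i),M_k\Z)\ge1\qquad(n\in D_k,\ i<n).
\end{equation}

Given functions $F_k:\Z/M_k\Z\to\{\pm1\}$, take $\phi_k$ uniform on $\R/M_k\Z$ and a fair sign $X_0$, all independent. Put
\[
\epsilon_k(t)=F_k(\lfloor\phi_k+\alpha_kt\rfloor),\qquad X_t=X_0\prod_k\epsilon_k(t)\epsilon_k(0).
\]
The probability that $\epsilon_k$ is not constant on a given interval of length $T$ is at most $2T/L_k$. So almost surely only finitely many factors differ from 1. The products $X_tX_{t+1}$ form a stationary process, and given these products each $X_t$ is a fair sign. Thus $X$ is stationary.

With probability at least $1-2^{1-k}$, all the $\epsilon_j$ with $j>k$ are constant on $[0,t_{N_k}]$. For $j\le k$ the vector $(\epsilon_j(t_n))_{n\le N_k}$ takes at most $N_kM_j$ values. Hence the entropy in bits satisfies
\[
H(Y_1^{N_k})\le2+k\log_2(4N_k^3)+2^{1-k}N_k=:\eta_kN_k,\qquad\sum_k\eta_k<\infty .
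\]

Now choose a random ergodic law $P$. First let the values of all the $F_k$ be independent fair signs, and then draw an ergodic component of the resulting process. By concavity of entropy and the summability of $\eta_k$, almost every $P$ satisfies $H_P(Y_1^{N_k})/N_k\to0$. Since $E_P|Y_n-\xi_n|=E_P(1-\xi_n^2)\le H_P(Y_n\mid Y_1^{n-1})$, almost every $P$ satisfies
\[
\frac1{N_k}\sum_{n\le N_k}E_P|Y_n-\xi_n|\to0 .
\]

On the other hand, $\phi_k$ and the process $X_t\epsilon_k(t)$ are jointly independent of $F_k$. By (\ref{sep}), for $n\in D_k$ the sign $\epsilon_k(t_n)$ is a value of $F_k$ that no earlier observation has used. So, averaged over $P$, the variable $Y_n$ is a fair sign independent of $Y_1^{n-1}$, and $E|h_n-Y_n|=1$. By Fatou's lemma, $\limsup_kN_k^{-1}\sum_{n\le N_k}E_P|h_n-Y_n|\ge\delta$ for a set of $P$ of positive measure. The triangle inequality finishes the proof.
\end{proof}

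\appendix
\section*{Appendix}

The second inequality below is the usual bound for online gradient descent \cite{Zin}.

\begin{proposition}\label{smooth}
Let $0<\eta\le1$, $a_1=0$ and $a_{i+1}=a_i+\eta(y_i-a_i)$. Then $\sum_{i\le N}|a_i|^p\le\sum_{i\le N}|y_i|^p$ for $p\ge1$. If $|y_i|\le1$ for all $i$ and $|c|\le1$, then
\[
\sum_{i\le N}(y_i-a_i)^2\le\sum_{i\le N}(y_i-c)^2+1/\eta+4\eta N .
\]
\end{proposition}

\begin{proof}
For the first claim, sum the inequalities $|a_{i+1}|^p\le(1-\eta)|a_i|^p+\eta|y_i|^p$. For the second, note that $|a_i|\le1$ and sum
\begin{align*}
(y_i-a_i)^2-(y_i-c)^2&\le2(a_i-y_i)(a_i-c)\\
&=\frac{(a_i-c)^2-(a_{i+1}-c)^2}{\eta}+\eta(y_i-a_i)^2 .\qedhere
\end{align*}
\end{proof}

The next proof adapts a truncation used by Elton \cite{Elt} and in \cite{MW}.

\begin{proposition}\label{moment}
Let $X$ be stationary and ergodic, and let the sampling rule satisfy $t_n<Cn$. Let $V_t=v(X_t)\ge0$ and $U_n=V_{t_n}$. If $p>1$ and $EV_0^p<\infty$, or if $p=1$ and $EV_0\log^+V_0<\infty$, then
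\[
\limsup_N\frac1N\sum_{n\le N}E(U_n\mid Y_1^{n-1})^p\le C\,EV_0^p\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Put $U_n'=\min(U_n,n^{1/p})$ and $U_n''=U_n-U_n'$. The sites are distinct and $n\ge(t_n+1)/C$. Therefore
\[
E\sum_n\frac{(U_n')^{2p}}{n^2}\le E\sum_{t\ge0}\min\Bigl(\frac{CV_t^p}{t+1},1\Bigr)^2\le2C\,EV_0^p .
\]
By the martingale strong law, $\sum_{n\le N}\{(U_n')^p-E((U_n')^p\mid Y_1^{n-1})\}=o(N)$. Jensen's inequality and the ergodic theorem now give the asserted bound for $U_n'$. Next,
\[
E\sum_nn^{-1/p}U_n''\le E\Bigl(V_0\sum_{1\le i<CV_0^p}(C/i)^{1/p}\Bigr),
\]
which is finite under either hypothesis. So the numbers $n^{-1/p}E(U_n''\mid Y_1^{n-1})$ are almost surely summable, and then so are their $p$th powers. By Kronecker's lemma $\sum_{n\le N}E(U_n''\mid Y_1^{n-1})^p=o(N)$. Minkowski's inequality combines the two parts.
\end{proof}

The last proposition is a relative of the theorem of Dvoretzky, Erd\H{o}s and Kakutani that Brownian motion has no point of increase. The facts about Brownian motion that we use can be found in \cite{MP}.

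\begin{proposition}\label{walk}
Let $w$ and $w'$ be independent simple random walks. Let $\rho(K)$ be the probability that some $0\le k<K$ satisfies both $w(k)=\max_{i\le k}w(i)$ and $w'(k)=\max_{k\le i<K}w'(i)$. Then $\rho(K)\to0$.
\end{proposition}

\begin{proof}
The corresponding set of pairs of paths is closed in $C[0,1]^2$. By Donsker's theorem it suffices to show that this set is null for two independent Brownian motions $B$ and $B'$. By L\'evy's theorem, the set of record times of a Brownian motion is distributed as its zero set. After reversing time in the second path, the probability in question is therefore
\[
P\bigl(B(\tau)=B'(1-\tau)=0\text{ for some }\tau\in[0,1]\bigr).
\]
Given $B'(1)=z\ne0$, the process $B'(1-\tau)$ is a Brownian bridge. On $[0,1-\varepsilon]$ its law is absolutely continuous with respect to that of Brownian motion started at $z$. Planar Brownian motion started at $(0,z)$ almost surely misses the origin, and $B(1)\neq0$ almost surely. So the probability is zero.
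\end{proof}

\end{document}
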